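\documentclass{amsart}
\usepackage[hmargin=3.3cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\backslash}
\newcommand{\ov}{\overline}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\inv}{^{-1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\title[Absence of principal eigenvalues: a short proof]{A short proof of the
absence of principal eigenvalues for higher rank locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weich and Wolf proved that a locally symmetric space $\G\bs G/K$ has no principal
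joint $L^2$-eigenvalues if $\G$ has a wandering point on the boundary of the
geodesic or the maximal Satake compactification. We give a short proof that
treats both compactifications and all principal parameters at once. It compares
an upper and a lower bound for a matrix coefficient of the principal series, and
it uses neither asymptotic expansions nor boundary values of eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

On a hyperbolic surface, the $L^2$-eigenvalues of the positive Laplacian in
$[1/4,\infty)$ are the ones that belong to the unitary principal series. A
compact surface has infinitely many of them. A geometrically finite surface of
infinite area has none, by a theorem of Patterson \cite{Pat} which Lax and
Phillips \cite{LP} carried over to higher dimensions. For convex cocompact groups
in rank one, Bunke and Olbrich \cite{BO} analyzed the spectrum through
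$\G$-invariant distribution vectors of the principal series.

In higher rank the setting is as follows. Let $G=KAN$ be a connected non-compact
real semisimple Lie group with finite center, let $X=G/K$, and let $\G\subset G$
be discrete. The Harish-Chandra isomorphism attaches to each
$\lambda\in\mf a_\C^*$ a character $\chi_\lambda$ of the algebra $\mathbb D(G/K)$
of invariant differential operators. One calls $\lambda$ a \emph{joint
$L^2$-eigenvalue} if some non-zero $f\in L^2(\G\bs X)=L^2(\G\bs G)^K$ solves
$Df=\chi_\lambda(D)f$ for all $D\in\mathbb D(G/K)$, and \emph{principal} if in
addition $\lambda\in i\mf a^*$. A point of a topological $\G$-space is
\emph{wandering} if it has a neighborhood $U$ such that
$\gamma U\cap U=\emptyset$ for all but finitely many $\gamma\in\G$.

The purpose of this article is to give a simpler proof of the following result.

\begin{theorem}[Weich--Wolf {\cite[Theorem~1.1]{WW}}]\label{thm:main}
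Let $\G\subset G$ be discrete and torsion-free, and let $\ov X$ be either the
geodesic or the maximal Satake compactification of $X$. If some point of
$\partial\ov X$ is wandering for the action of $\G$ on $\ov X$, then $\G\bs X$
has no principal joint $L^2$-eigenvalue.
\end{theorem}

This theorem is an ingredient in the proof by Lutsko, Weich and Wolf \cite{LWW}
that Borel Anosov quotients of most higher rank groups have no joint
$L^2$-eigenfunctions at all. For the related question of an eigenvalue at the
bottom of the Laplace spectrum see \cite{EFLO}.

The argument of \cite{WW}, which is the only one we know of, first derives moderate
growth of $f$ from a bound on the injectivity radius. It then applies the
asymptotic expansions of van den Ban and Schlichtkrull \cite{BS87,BS89}, inside
the Weyl chamber and along its walls, and concludes with their uniqueness theorem
for local boundary data \cite[Theorem~4.1]{BS89}. We use none of these results.
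Our tools are the mean value property of eigenfunctions, the Bruhat decomposition,
the Casimir element and the local Sobolev inequality.

The compactifications enter only through the stabilizers of boundary points. For
$0\neq H\in\ov{\mf a_+}$ let $N_H\subset N$ be the connected subgroup whose Lie
algebra is the sum of the root spaces $\mf g_\alpha$ with $\alpha(H)>0$, and put
\[
 a_t=\exp(tH),\qquad S_H=N_H\exp(\R H).
\]
In both compactifications each boundary point is fixed by a conjugate of some
$S_H$. Theorem~\ref{thm:main} is therefore a special case of the next statement,
in which $\G$ may have torsion.

\begin{theorem}\label{thm:general}
Let $\G\subset G$ be discrete. If $\G$ has a wandering point in $G/S_H$ for some
$0\ne H\in\ov{\mf a_+}$, then $\G\bs X$ has no principal joint $L^2$-eigenvalue.
\end{theorem}

\emph{Outline of the proof and the article.}
A principal eigenfunction yields an intertwining operator $T$ from the unitary
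principal series $\pi$ to $L^2(\G\bs G)$. Applying $T^*$ to test functions
supported over the wandering set produces a non-zero space $\mc U$ of smooth
vectors which is invariant under $\mf g$ and under small translations. In
Section~\ref{sec:decay} we show, essentially by the Cauchy--Schwarz inequality,
that
\[
 \langle\pi(a_t)v,u\rangle=o(e^{-t\rho(H)})\qquad(t\to+\infty)
\]
for all $u\in\mc U$ and all smooth $v$. In Section~\ref{sec:lower} we show that
this cannot happen. The elements of $\mc U$ have compact support on a smallest
Bruhat cell on which they do not all vanish. The Casimir element forces one of them
to have a non-zero integral over this cell. For this $u$ and a suitable bump
function $v$ the matrix coefficient can be computed, and its modulus is at least
$\frac12e^{-t\rho(H)}$. Section~\ref{sec:examples} lists some examples.

The individual devices have a history. Playing square integrability on the
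wandering set against the exponent $\rho$ is the strategy of \cite{WW}, and our
Theorem~\ref{thm:lower} takes the place of the uniqueness theorem of \cite{BS89}.
Filtering the principal series by Bruhat cells, and using polynomials on the
cells, is standard in the theory of Jacquet modules \cite{CHM,Abe}. Our use of the
Casimir element is the simplest case of the Casselman--Osborne lemma \cite{CO}.
Proving uniqueness by vanishing moments goes back to M.~Riesz's work on potentials
\cite{Rie}. The final computation is a variant of Langlands' limit formula for
matrix coefficients \cite[Ch.~VII]{Kna}. We prove what we need from these ideas
directly.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the textbook facts that we use.

\subsection{Symmetric spaces}
Let $\Sigma^+$ be the positive restricted roots, $\rho$ their half sum with
multiplicities, $\mf a_+$ the positive chamber and $W$ the Weyl group, whose
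elements we represent in $K$. Let $M=Z_K(A)$ and $P=MAN$, and let $\ov N$ be
opposite to $N$. We write $a^\nu=e^{\nu(\log a)}$. The Killing form and the Cartan
involution define an inner product on $\mf g$ for which the root spaces are
orthogonal, and a complex bilinear form $(\cdot,\cdot)$ on $\mf a_\C^*$. If
$(H_i)$ and $(Z_j)$ are orthonormal bases of $\mf a$ and $\mf m$, and
$H_\rho\in\mf a$ is dual to $\rho$, then the Casimir element satisfies
\begin{equation}\label{eq:casimir}
 \Omega\equiv\sum_iH_i^2-2H_\rho-\sum_jZ_j^2\mod \mf n\,U(\mf g).
\end{equation}

For $w\in W$ put
\[
 N_w=N\cap w\ov Nw\inv,\qquad \ov N_w=\ov N\cap w\ov Nw\inv,\qquad
 N^w=N\cap wNw\inv .
\]
The multiplication maps $N_w\times N^w\to N$ and
$\ov N_w\times N_w\to w\ov Nw\inv$ are diffeomorphisms that take products of Haar
measures to Haar measures, and
\begin{equation}\label{eq:jacobian}
 \det\bigl(\Ad(a)|_{\mf n_w}\bigr)=a^{\rho-w\rho},\qquad a\in A.
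\end{equation}
By the Bruhat decomposition, the $N$-orbits in $G/P$ are the finitely many cells
$C_w=NwP/P$. The map $(x,n)\mapsto xnwP$ is an open embedding of
$\ov N_w\times N_w$ into $G/P$ which takes $\{e\}\times N_w$ onto $C_w$. In
particular $C_w\cong N/N^w\cong N_w$ is locally closed. See \cite[Ch.~V]{Kna} and
\cite[Ch.~IV, \S6]{Hel}.

\subsection{Principal series}
Fix $\lambda\in i\mf a^*$. Let $\mc H^\infty$ be the space of smooth functions
$u\colon G\to\C$ with
\[
 u(gman)=a^{-\lambda-\rho}u(g),\qquad man\in P,
\]
and let $\pi(g)u=u(g\inv\,\cdot\,)$. It makes sense to say that $u$ vanishes at a
point of $G/P$. The inner product
$\langle u,v\rangle=\int_Ku\ov v\,dk=\int_{\ov N}u\ov v\,d\ov n$ is $G$-invariant.
The completion $\mc H$ is a unitary representation whose space of smooth vectors
is $\mc H^\infty$ (see \cite[Ch.~VII]{Kna}). Translating by $w$ gives, for
suitably normalized Haar measures,
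\begin{equation}\label{eq:inner}
 \langle u,v\rangle=\int_{\ov N_w}\int_{N_w}u(xnw)\,\ov{v(xnw)}\,dn\,dx .
\end{equation}
Since $\pi(\Omega)$ commutes with $\pi(G)$, evaluating $\pi(\Omega)u$ at $e$ by
means of \eqref{eq:casimir} shows that
\begin{equation}\label{eq:scalar}
 \pi(\Omega)=(\lambda,\lambda)-(\rho,\rho)\quad\text{on }\mc H^\infty .
\end{equation}

\subsection{Invariant differential operators}
Let $v_0\in\mc H^\infty$ be the vector with $v_0|_K=1$. Harish-Chandra's integral
formula for the spherical function reads
$\varphi_\lambda(h)=\langle\pi(h)v_0,v_0\rangle$. A joint eigenfunction $f$ with
character $\chi_\lambda$, viewed as a function on $G$, is real analytic by
ellipticity of the Laplacian, and it has the mean value property
\begin{equation}\label{eq:mean}
 \int_Kf(gkh)\,dk=f(g)\varphi_\lambda(h),\qquad g,h\in G.
\end{equation}
See \cite[Ch.~IV, Proposition~2.4, Theorem~4.3 and Lemma~4.4]{Hel}.

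\subsection{Compactifications}\label{sec:compact}
The action of $G$ extends continuously to both compactifications
\cite[Chs.~I.2 and I.4]{BJ}. In both cases \emph{every $G$-orbit in
$\partial\ov X$ contains a point fixed by $S_H$ for some
$0\neq H\in\ov{\mf a_+}$.}

In the geodesic boundary, every orbit contains the class of a ray
$t\mapsto a_tK$ with $H\in\ov{\mf a_+}$ of norm one. Each $s\in S_H$ fixes this
class, because $a_t\inv sa_t$ stays bounded as $t\to+\infty$.

In the maximal Satake compactification, the boundary orbits are indexed by the
proper subsets $I$ of the set of simple roots. The orbit belonging to $I$ contains
a point with stabilizer $N_IA_I(M_I\cap K)$, where $P_I=M_IA_IN_I$ is the standard
parabolic subgroup. If the simple roots vanishing on $H\in\ov{\mf a_+}$ are
exactly those in $I$, then $H\ne0$ and $S_H\subset N_IA_I$.

\section{Decay of matrix coefficients}\label{sec:decay}

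In this section we turn an eigenfunction into a space of vectors with the
following invariance property.

\begin{definition}
A linear subspace $\mc U\subset\mc H^\infty$ is \emph{locally invariant} if
$\pi(\mf g)\mc U\subset\mc U$, and if for each $u\in\mc U$ one has
$\pi(g)u\in\mc U$ for all $g$ in some neighborhood of $e$ in $G$.
\end{definition}

\begin{theorem}\label{thm:upper}
Suppose that $\G$ has a wandering point in $G/S_H$, where
$0\neq H\in\ov{\mf a_+}$, and that $\lambda\in i\mf a^*$ is a joint
$L^2$-eigenvalue. Then there is a locally invariant subspace $\mc U\neq0$ such
that
\[
 \lim_{t\to+\infty}e^{t\rho(H)}\langle\pi(a_t)v,u\rangle=0
 \qquad\text{for all }u\in\mc U,\ v\in\mc H^\infty .
\]
\end{theorem}

Let $f$ be an eigenfunction of norm one, and let $R$ denote right translation.

\begin{lemma}\label{la:T}
There is a bounded $G$-equivariant operator $T\colon\mc H\to L^2(\G\bs G)$ with
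$Tv_0=f$.
\end{lemma}

\begin{proof}
Since $f$ is $K$-invariant, \eqref{eq:mean} gives
\[
 \langle R(h)f,f\rangle=\int_K\langle R(kh)f,f\rangle\,dk=\varphi_\lambda(h)
 =\langle\pi(h)v_0,v_0\rangle .
\]
Hence $\pi(h)v_0\mapsto R(h)f$ extends to an equivariant isometry on the closed
span of $\pi(G)v_0$. Extend it by zero on the orthogonal complement, which is
invariant because $\pi$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $S=S_H$. By assumption there is a non-empty open set $V=VS\subset G$ such
that the number $d$ of $\gamma\in\G$ with $\gamma V\cap V\neq\emptyset$ is finite.
Every $\G$-orbit meets $V$ at most $d$ times, so
\begin{equation}\label{eq:wander}
 \int_V|F|^2\,dg\leq d\,\|F\|^2_{L^2(\G\bs G)},\qquad F\in L^2(\G\bs G).
\end{equation}

For $\phi\in C_c^\infty(V)$ put
$u_\phi=T^*\bigl(\sum_{\gamma\in\G}\phi(\gamma\,\cdot\,)\bigr)$, and let $\mc U$
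be the space of these vectors. The sum is a smooth vector of $L^2(\G\bs G)$ and
$T^*$ is equivariant, so $u_\phi\in\mc H^\infty$. Right derivatives and small
right translates of $\phi$ lie in $C_c^\infty(V)$, so $\mc U$ is locally
invariant. Unfolding the sum gives
\begin{equation}\label{eq:unfold}
 c_v(s):=\langle\pi(s)v,u_\phi\rangle=\int_G(Tv)(gs)\,\ov{\phi(g)}\,dg,
 \qquad v\in\mc H,\ s\in S.
\end{equation}
The analytic function $Tv_0=f$ does not vanish identically on $V$. Hence
$\mc U\neq0$.

Equip $S$ with the right Haar measure $ds=dn\,dt$, where $s=na_t$. We claim that
$c_v\in L^2(S)$. Let $L$ be the support of $\phi$. By \eqref{eq:unfold} and the
Cauchy--Schwarz inequality,
\[
 \int_S|c_v|^2\,ds\leq\|\phi\|_2^2\int_S\int_L|Tv(gs)|^2\,dg\,ds
 =\|\phi\|_2^2\int_G|Tv(g)|^2\vol\{s\in S: g\in Ls\}\,dg .
\]
The set $\{s\in S:g\in Ls\}$ is empty unless $g\in V$. If it contains $s_0$, then
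it lies in $(S\cap L\inv L)s_0$, whose volume is finite and independent of $s_0$.
The claim now follows from \eqref{eq:wander}.

Finally let $v$ be smooth, and fix a compact neighborhood $O$ of $e$ in $S$. Apply
the Sobolev inequality on $O$ to the function $s\mapsto c_v(a_ts)$. Its
left-invariant derivatives are the functions $s\mapsto c_{\pi(D)v}(a_ts)$ with
$D\in U(\operatorname{Lie}S)$. So there are finitely many vectors $v_j$ and a
constant $\kappa$, all independent of $t$, with
\[
 |c_v(a_t)|^2\leq\kappa\sum_j\int_O|c_{v_j}(a_ts)|^2\,ds
 =\kappa\,e^{-2t\rho(H)}\sum_j\int_{a_tO}|c_{v_j}(s)|^2\,ds .
\]
Here we used that left translation by $a_t$ multiplies the volume of subsets of
$S$ by $\det(\Ad(a_t)|_{\mf n_H})=e^{2t\rho(H)}$. The last integrals tend to zero,
because $c_{v_j}\in L^2(S)$ and $a_tO$ leaves every compact set.
\end{proof}

\section{Absence of fast decay in the principal series}\label{sec:lower}

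The next theorem does not involve $\G$. We still assume that $\lambda\in i\mf a^*$.

\begin{theorem}\label{thm:lower}
Let $\mc U\neq0$ be a locally invariant subspace of $\mc H^\infty$, and let
$H\in\ov{\mf a_+}$. Then there are $u\in\mc U$ and $v\in\mc H^\infty$ with
\[
 |\langle\pi(a_t)v,u\rangle|\geq\tfrac12e^{-t\rho(H)}\qquad\text{for all }t\geq0.
\]
\end{theorem}

\subsection{A smallest Bruhat cell}
Among the cells on which some element of $\mc U$ is not identically zero, fix one,
$C=C_w$, whose closure is minimal under inclusion.

\begin{lemma}\label{la:support}
For each $u\in\mc U$ there are a neighborhood $B$ of $e$ in $G$ and a compact set
$E\subset N_w$ such that $u(gnw)=0$ for all $g\in B$ and $n\in N_w\setminus E$.
\end{lemma}

\begin{proof}
The set $\partial C=\ov C\setminus C$ is closed and $N$-invariant. It is thus a
union of cells whose closures are strictly smaller than $\ov C$, and so all
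elements of $\mc U$ vanish on it. Choose an open neighborhood $B$ of $e$ such that
$\pi(g\inv)u\in\mc U$ for $g\in B^2$. Then $u$ vanishes on $B^2\,\partial C$. The
set $\ov C\setminus B\,\partial C$ is compact and contained in $C\cong N_w$, and
we take it for $E$.
\end{proof}

\begin{lemma}\label{la:moment}
There is $u\in\mc U$ with $\int_{N_w}u(nw)\,dn\neq0$.
\end{lemma}

\begin{proof}
We identify $N_w$ with $N/N^w$, so that $dn$ becomes an $N$-invariant measure. For
$u\in\mc U$ the function $n\mapsto u(nw)$ on $N$ descends to $N/N^w$, where it has
compact support by Lemma~\ref{la:support}. So for $p\in C^\infty(N/N^w)$ we can
form the moment
\[
 \ell_p(u)=\int_{N_w}p(n)\,u(nw)\,dn .
\]
Changing variables and using \eqref{eq:jacobian}, we find for $n_0\in N$ and
$b=ma\in MA$ that
\begin{equation}\label{eq:equiv}
 \ell_p(\pi(n_0)u)=\ell_{p(n_0\,\cdot\,)}(u),\qquad
 \ell_p(\pi(b)u)=a^{w\lambda+\rho}\,\ell_{p(b\,\cdot\,b\inv)}(u).
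\end{equation}
Since $P$ preserves $C$, these integrands have locally uniformly compact support,
and we may differentiate in $n_0$ and $b$. For $Y\in\mf n$ or $Y\in\mf m$ this
gives $\ell_p(\pi(Y)u)=\ell_{Yp}(u)$, where $Yp$ is the derivative of $p$ along
the action of $\exp(tY)$ on $N/N^w$.

For $\mu\in\mf a^*$ let $\mc P_\mu$ be the space of smooth $p$ with
$p(ana\inv)=a^\mu p(n)$ for all $a\in A$. Fix $H_0\in\mf a_+$. Conjugation by
$\exp(-tH_0)$ contracts $N_w$ to $e$ at an exponential rate. Taylor's formula at
$e$ therefore shows that $\mc P_\mu$ is spanned by the monomials of weight $\mu$
in exponential coordinates given by root vectors. Thus $\mc P_\mu$ is finite
dimensional, it is zero unless $\mu\in\mathbb N_0\Sigma^+$, and $\mc P_0=\C$.
Directly from the definition, $Y\mc P_\mu\subset\mc P_{\mu-\alpha}$ for
$Y\in\mf g_\alpha\subset\mf n$.

By the Weierstrass approximation theorem, a compactly supported continuous
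function that is orthogonal to all polynomials is zero. By the choice of $C$ there
are therefore $\mu$ and $p\in\mc P_\mu$ with $\ell_p|_{\mc U}\neq0$. Choose them
with $\mu(H_0)$ minimal. It suffices to show that $\mu=0$.

The compact group $M$ acts on $\mc P_\mu$, so $-\sum_jZ_j^2$ is diagonalizable on
$\mc P_\mu$ with non-negative eigenvalues. We may thus take $p$ to be an
eigenvector, with eigenvalue $c\geq0$. On $\mc U$ we then have
\begin{alignat*}{2}
 \ell_p\circ\pi(Y)&=0&&\text{for }Y\in\mf n,\text{ by minimality of }\mu(H_0),\\
 \ell_p\circ\pi(Y)&=(w\lambda+\rho+\mu)(Y)\,\ell_p\qquad
   &&\text{for }Y\in\mf a,\text{ by \eqref{eq:equiv}},\\
 \ell_p\circ\pi\bigl(-\textstyle\sum_jZ_j^2\bigr)&=c\,\ell_p .
\end{alignat*}
As $\mc U$ is a $\mf g$-module, we can compute $\ell_p\circ\pi(\Omega)$ on $\mc U$
from \eqref{eq:casimir}. Comparison with \eqref{eq:scalar} yields
\[
 (w\lambda+\mu,w\lambda+\mu)-(\rho,\rho)+c=(\lambda,\lambda)-(\rho,\rho).
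\]
Since $\lambda$ is imaginary and $\mu$ is real, taking real parts gives
$(\mu,\mu)+c=0$. Hence $\mu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
By Lemma~\ref{la:moment} we can choose $u\in\mc U$ such that
\[
 J(g)=\int_{N_w}u(gnw)\,dn
\]
satisfies $J(e)=1$. Take $B$ and $E$ from Lemma~\ref{la:support}. Then $J$ is
continuous on $B$, and after shrinking $B$ we have $\Re J\geq\frac12$ on $B$.

By a ball in $N_w$ or $\ov N_w$ we mean the exponential image of a closed ball
centered at $0$. Enlarge $E$ to a ball in $N_w$, and choose a ball
$E'\subset B$ in $\ov N_w$. Since $H\in\ov{\mf a_+}$, we have
\begin{equation}\label{eq:balls}
 a_tE'a_t\inv\subset E',\qquad a_t\inv Ea_t\subset E\qquad\text{for }t\geq0.
\end{equation}
Choose $\psi_1\in C_c^\infty(\ov N_w)$ non-negative, supported in $E'$ and of
integral one. Choose a real $\psi_2\in C_c^\infty(N_w)$ equal to $1$ on $E$. Let
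$v\in\mc H^\infty$ be given by $v(xnw)=\psi_1(x)\psi_2(n)$ on the open set
$\ov N_wN_wwP$, and by zero elsewhere.

Write $x_t=a_txa_t\inv$ and $n_t=a_tna_t\inv$. By \eqref{eq:inner},
\begin{align*}
 \langle u,\pi(a_t)v\rangle
 &=\int_{\ov N_w}\int_{N_w}u(a_txnw)\,\psi_1(x)\psi_2(n)\,dn\,dx\\
 &=e^{-t(w\lambda+w\rho)(H)}
   \int_{\ov N_w}\int_{N_w}u(x_tn_tw)\,\psi_1(x)\psi_2(n)\,dn\,dx .
\end{align*}
Let $t\geq0$. Wherever the integrand is non-zero we have $x_t\in B$ by
\eqref{eq:balls}, hence $n_t\in E$ by Lemma~\ref{la:support}, and hence $n\in E$
by \eqref{eq:balls}. So the factor $\psi_2(n)$ can be dropped. Taking $n_t$ as the
new variable and using \eqref{eq:jacobian}, we obtain
\[
 \langle u,\pi(a_t)v\rangle
 =e^{-t(w\lambda+\rho)(H)}\int_{\ov N_w}\psi_1(x)J(x_t)\,dx .
\]
The integral has real part at least $\frac12$, and $|e^{-tw\lambda(H)}|=1$. \qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}
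Suppose that $\G$ has a wandering point in $G/S_H$ and that $\lambda$ is a
principal joint $L^2$-eigenvalue. The space $\mc U$ provided by
Theorem~\ref{thm:upper} then contradicts Theorem~\ref{thm:lower}. This proves
Theorem~\ref{thm:general}.

Now let $x\in\partial\ov X$ be wandering. By Section~\ref{sec:compact} we can write
$x=gy$, where $g\in G$ and $y$ is fixed by some $S_H$. The map $G/S_H\to\ov X$,
$hS_H\mapsto hy$, is continuous and $\G$-equivariant. The preimage of a
neighborhood of $x$ that meets only finitely many of its translates is therefore
a neighborhood of $gS_H$ with the same property. So $gS_H$ is wandering, and
Theorem~\ref{thm:general} applies. \qed

\section{Examples}\label{sec:examples}

The last two classes below are taken from \cite[Section~5]{WW}.

\subsection*{Flag manifolds}
Every proper standard parabolic subgroup $P_I$ contains some $S_H$. Hence there
are no principal joint $L^2$-eigenvalues if $\G$ has a non-empty domain of
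discontinuity in $G/P_I$. In rank one this covers all discrete groups whose limit
set is not the whole boundary.

\subsection*{Selfjoinings}
Let $G=G_1\times G_2$ with both factors non-compact, and suppose that the
projection $\G\to G_1$ has finite kernel and discrete image. If $H$ lies in the
second factor, then $G/S_H$ maps equivariantly onto $G_1$. So every point of
$G/S_H$ is wandering, and Theorem~\ref{thm:general} applies.

\subsection*{Anosov subgroups}
Weich and Wolf \cite[Proposition~5.1]{WW} deduce from work of Kapovich and Leeb
\cite{KL} that torsion-free Anosov subgroups, apart from cocompact lattices in
rank one, satisfy the hypothesis of Theorem~\ref{thm:main} for the maximal Satake
compactification.

\end{document}
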